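\documentclass[10pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsfonts,hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem*{Remark}{Remark}

\newcommand{\R}{{\mathbb R}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\N}{{\mathbb N}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\al}{{\alpha}}
\newcommand{\eps}{{\varepsilon}}
\newcommand{\si}{{\sigma}}
\newcommand{\lm}{{\lambda}}
\newcommand{\ov}[1]{\overline{#1}}
\renewcommand{\Re}{\operatorname{Re}}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\spr}{spr}

\begin{document}

\title[On the $p$-independence of spectra on graphs]
{A short proof of the $p$-independence of the spectrum of Laplacians on graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Bauer, Hua and Keller that the
$\ell^p$ spectrum of a graph Laplacian does not depend on $p\in[1,\infty]$
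if the graph has uniform subexponential growth in an intrinsic metric with
finite jump size. A weighted $\ell^2$ bound for a single resolvent and
H\"older's inequality show that the real polynomials in this resolvent have
$p$-independent spectral radii. Quadratic polynomials then recover the
spectrum. No heat kernel estimates, perturbation theory or analytic
continuation are needed.
\end{abstract}

\maketitle

\section{Introduction}

The question whether a Schr\"odinger operator has the same spectrum on all
spaces $L^p(\R^N)$ goes back to Simon \cite{Simon} and was settled for a
wide class of potentials by Hempel and Voigt \cite{HV}. Sturm \cite{Sturm}
carried their method over to manifolds with uniform subexponential growth
and Ricci curvature bounded below. Arendt \cite{Arendt} and Davies
\cite{Davies95} derived $p$-independence from Gaussian bounds, and Kunstmann
and Vogt \cite{KV} gave a general criterion in terms of weighted norm
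estimates. For weighted graphs, Bauer, Hua and Keller \cite{BHK} showed that
uniform subexponential growth in an intrinsic metric with finite jump size
is sufficient, even for unbounded Laplacians. Recently, Bartmann and Keller
\cite{BK} extended this to magnetic Schr\"odinger operators and Hodge
Laplacians by an argument modelled on \cite{BHK,Sturm}.

In this paper we give a simpler proof of the theorem of \cite{BHK} in its
full generality. The original proof estimates the kernel of $(L-z)^{-2}$ for
every $z$ in the $\ell^2$ resolvent set. This takes a heat kernel bound of
Folz \cite{Folz}, a Feynman--Kac formula and the perturbation theory of
sectorial forms. Each of the two spectral inclusions is then obtained by
analytic continuation. Here we work with just one resolvent,
$R=(L+\al)^{-1}$ for a fixed $\al>0$, which is bounded on every $\ell^p$
from the outset. We show that for each real polynomial $P$ the spectral
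radius of $P(R)$ on $\ell^p$ does not depend on $p$. Both inclusions follow
by taking $P(t)=1-(t-\mu)(t-\ov\mu)$. Beyond the definition of the operators,
we rely only on the Riesz--Thorin theorem and elementary facts about the
spectral radius.

The two ideas behind the proof are known. Comparing spectral radii by means
of a growth condition, and passing from spectral radii to spectra, is the
method of Hulanicki \cite{Hul66,Hul72} for group algebras. Barnes
\cite{Barnes87,Barnes90} applied it to the $L^p$ spectra of integral and
convolution operators; see \cite[Section~3]{CW} for a recent use on groups
of subexponential growth. The weighted bound for $R$ is a resolvent version
of the Davies--Gaffney estimate. On graphs the underlying computation goes
back to \cite{Davies93} and appears in \cite{BHY} and
\cite[Section~2.3]{BK}. Our contribution is to combine the two. The point is
that a crude bound for one exponential weight is enough, since H\"older's
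inequality lets it enter with an arbitrarily small exponent.

Section~\ref{s:setup} fixes the setting and states the theorem.
Section~\ref{s:prelim} contains two elementary lemmas and the textbook facts
we use. The theorem is proven in Section~\ref{s:proof}.

\section{Set up and main result}\label{s:setup}

\subsection{Graphs}
The setting is that of \cite{BHK,KL}. Let $X$ be a nonempty countable set
and let $m:X\to(0,\infty)$, regarded as a measure on $X$. A \emph{graph}
over $(X,m)$ consists of a function $c:X\to[0,\infty)$ and a symmetric
function $b:X\times X\to[0,\infty)$ with $b(x,x)=0$ and
$\sum_{y}b(x,y)<\infty$ for every $x\in X$. We write $x\sim y$ if
$b(x,y)>0$.

\subsection{Intrinsic metrics and growth}
A pseudo metric $d:X\times X\to[0,\infty)$ is called \emph{intrinsic},
cf.\ \cite{FLW}, if
\begin{equation}\label{e:intrinsic}
\sum_{y\in X}b(x,y)d(x,y)^2\le m(x),\qquad x\in X.
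\end{equation}
Its \emph{jump size} is the least $s\in[0,\infty]$ such that $d(x,y)\le s$
whenever $x\sim y$. Let $B_r(x)=\{y\in X\mid d(x,y)\le r\}$. The graph has
\emph{uniform subexponential growth} with respect to $d$ if for each
$\eps>0$ there is a constant $C_\eps$ with
\begin{equation}\label{e:growth}
m(B_r(x))\le C_\eps e^{\eps r}m(x),\qquad x\in X,\ r\ge0.
\end{equation}

\subsection{Laplacians and their resolvents}\label{s:operators}
Let $\ell^p=\ell^p(X,m)$, $p\in[1,\infty]$, be the complex Lebesgue spaces,
with norm $\|\cdot\|_p$, conjugate exponent $p^*$ and pairing
$\langle f,g\rangle=\sum_x f(x)\ov{g(x)}m(x)$. We write $C_c(X)$ for the
finitely supported functions and $1_x$ for the indicator function of
$\{x\}$. Consider the form
\[
Q(f,g)=\frac12\sum_{x,y\in X}b(x,y)(f(x)-f(y))\ov{(g(x)-g(y))}
+\sum_{x\in X}c(x)f(x)\ov{g(x)}
\]
on the closure $D(Q)$ of $C_c(X)$ in the norm $(Q(f,f)+\|f\|_2^2)^{1/2}$.
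This is a Dirichlet form, see \cite{KL}, and the \emph{Laplacian} $L_2$ is
the associated positive selfadjoint operator. Thus $D(L_2)\subseteq D(Q)$
and $Q(u,g)=\langle L_2u,g\rangle$ for $u\in D(L_2)$, $g\in D(Q)$.

As for every Dirichlet form, $e^{-tL_2}$ extends to consistent, strongly
continuous contraction semigroups on $\ell^p$, $p\in[1,\infty)$, see
\cite[Theorem~1.4.1]{Davies89}. Their generators are denoted by $-L_p$, and
$L_\infty$ is defined to be the adjoint of $L_1$. In terms of the resolvents
$R_p=(L_p+\al)^{-1}$, $\al>0$, this construction gives, for
$p,q\in[1,\infty]$,
\begin{equation}\label{e:resolvents}
\|R_p\|\le\frac1\al,\qquad
R_p=R_q\ \text{ on }\ell^p\cap\ell^q,\qquad
R_p^*=R_{p^*}\ \text{ if }p<\infty.
\end{equation}
Here and below, the norm and the spectrum $\si(\cdot)$ of an operator with
index $p$ are taken on $\ell^p$.

\subsection{Main result}
We prove the following theorem, which is \cite[Theorem~2.1]{BHK}.

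\begin{thm}[Bauer, Hua, Keller]\label{main}
Let $d$ be an intrinsic metric with jump size $s<\infty$ for which the graph
has uniform subexponential growth. Then
\[
\si(L_p)=\si(L_2)\qquad\text{for all }p\in[1,\infty].
\]
\end{thm}

From now on the hypotheses of the theorem are in force, and we fix
\[
\al=1+e^s,\qquad R_p=(L_p+\al)^{-1}.
\]

\section{Preliminaries}\label{s:prelim}

For $o\in X$ let $w_o$ be the weight $w_o(x)=e^{d(o,x)}$, $x\in X$.

\subsection{Two consequences of the growth condition}
The first lemma is a variant of \cite[Lemma~3.1]{BHK}.

\begin{lemma}\label{l:growth}
Let $o\in X$.
\begin{itemize}
\item[(a)] The ball $B_r(o)$ is a finite set for every $r\ge0$.
\item[(b)] $\|w_o^{-\eps}\|_2^2\le 2C_\eps m(o)$ for every $\eps>0$.
\end{itemize}
\end{lemma}

\begin{proof}
(a) Each $x\in B_r(o)$ satisfies $m(o)\le m(B_r(x))\le C_1e^r m(x)$. So $m$
has a positive lower bound on $B_r(o)$, while $m(B_r(o))<\infty$.

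(b) Writing $e^{-2\eps d(o,x)}=\int_{d(o,x)}^\infty 2\eps e^{-2\eps r}\,dr$
and using \eqref{e:growth}, we get
\[
\sum_{x\in X}e^{-2\eps d(o,x)}m(x)
=\int_0^\infty 2\eps e^{-2\eps r}m(B_r(o))\,dr\le 2C_\eps m(o).\qedhere
\]
\end{proof}

\subsection{A weighted bound for the resolvent}

\begin{lemma}\label{l:weight}
If $o\in X$ and $w_of\in\ell^2$, then $\|w_oR_2f\|_2\le\|w_of\|_2$.
\end{lemma}

\begin{proof}
Let $k\in\N$ and put $\psi=d(o,\cdot)\wedge k$, $u=R_2f$ and
$v=e^\psi u\in\ell^2$. The function $e^{2\psi}u$ agrees with
$e^{2k}u\in D(Q)$ outside the finite set $B_k(o)$, so it belongs to $D(Q)$.

Let $x\sim y$ and $t=\psi(x)-\psi(y)$. Then $|t|\le d(x,y)\le s$, and hence
$\cosh t-1\le t^2\cosh t\le e^sd(x,y)^2$. Multiplying out and using
$2\Re(v(x)\ov{v(y)})\le|v(x)|^2+|v(y)|^2$ gives
\begin{align*}
\Re\Big[(u(x)-u(y))&\ov{\big(e^{2\psi(x)}u(x)-e^{2\psi(y)}u(y)\big)}\Big]\\
&=|v(x)|^2+|v(y)|^2-2\cosh t\,\Re\big(v(x)\ov{v(y)}\big)\\
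&\ge-(\cosh t-1)\big(|v(x)|^2+|v(y)|^2\big)\\
&\ge-e^sd(x,y)^2\big(|v(x)|^2+|v(y)|^2\big).
\end{align*}
We multiply by $b(x,y)/2$ and sum over $x,y$. By the symmetry of $b$ and
$d$, \eqref{e:intrinsic} and $c\ge0$, we obtain
$\Re Q(u,e^{2\psi}u)\ge-e^s\|v\|_2^2$. Since $\al=1+e^s$ and
$(L_2+\al)u=f$, it follows that
\[
\|v\|_2^2\le\Re Q(u,e^{2\psi}u)+\al\|v\|_2^2
=\Re\langle f,e^{2\psi}u\rangle\le\|w_of\|_2\|v\|_2 .
\]
Thus $\|e^\psi u\|_2\le\|w_of\|_2$, and the claim follows by monotone
convergence as $k\to\infty$.
\end{proof}

\subsection{Spectral radii and interpolation}
The spectral radius $\spr(A)=\max_{z\in\si(A)}|z|$ of a bounded operator $A$
on a complex Banach space satisfies Gelfand's formula
$\spr(A)=\lim_n\|A^n\|^{1/n}$. It equals $\|A\|$ if $A$ is a selfadjoint
operator on a Hilbert space. Moreover, $\si(P(A))=P(\si(A))$ for every
polynomial $P$.

We use the Riesz--Thorin theorem in the following form. If bounded operators
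$S_p$ on $\ell^p$, $p\in[1,\infty]$, agree on the intersections of their
domains, then $\|S_p\|\le\max\{\|S_{p_0}\|,\|S_{p_1}\|\}$ whenever $p$ lies
between $p_0$ and $p_1$.

\section{Proof of the main result}\label{s:proof}

We first compare spectral radii and then deduce that the spectra coincide.

\begin{lemma}\label{l:radius}
For every polynomial $P$ with real coefficients, $\spr(P(R_p))$ does not
depend on $p\in[1,\infty]$.
\end{lemma}

\begin{proof}
Let $A_p=P(R_p)$ and $n\in\N$. By \eqref{e:resolvents}, and since $P$ is
real, the operators $A_p^n$ are consistent and $\|A_p^n\|=\|A_{p^*}^n\|$.
Interpolating between $p$ and $p^*$, and between $1$ and $\infty$, yields
\[
\|A_2^n\|\le\|A_p^n\|\le\|A_1^n\|.
\]
Hence $\|A_2\|=\spr(A_2)\le\spr(A_p)\le\spr(A_1)$, and it remains to show
that $\spr(A_1)\le\|A_2\|$.

Let $M$ be the sum of the absolute values of the coefficients of $P$. By
Lemma~\ref{l:weight}, $\|w_oA_2f\|_2\le M\|w_of\|_2$ for all $o\in X$ and
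all $f$ with $w_of\in\ell^2$. As $w_o1_o=1_o$, the function
$u=A_1^n1_o=A_2^n1_o$ therefore satisfies
\[
\|u\|_2\le\|A_2\|^n m(o)^{1/2}\qquad\text{and}\qquad
\|w_ou\|_2\le M^n m(o)^{1/2}.
\]
For $\eps\in(0,1)$ we write
$|u|=|u|^{1-\eps}\cdot|w_ou|^{\eps}\cdot w_o^{-\eps}$. H\"older's inequality
with exponents $\frac{2}{1-\eps}$, $\frac2\eps$, $2$ and
Lemma~\ref{l:growth}(b) give
\[
\|A_1^n1_o\|_1\le\|u\|_2^{1-\eps}\,\|w_ou\|_2^{\eps}\,\|w_o^{-\eps}\|_2
\le\sqrt{2C_\eps}\,\big(\|A_2\|^{1-\eps}M^{\eps}\big)^n m(o).
\]
Every $f\in\ell^1$ is the norm convergent sum $\sum_of(o)1_o$, and
$\|f\|_1=\sum_o|f(o)|m(o)$. Therefore,
\[
\|A_1^n\|\le\sqrt{2C_\eps}\,\big(\|A_2\|^{1-\eps}M^{\eps}\big)^n .
\]
Gelfand's formula yields $\spr(A_1)\le\|A_2\|^{1-\eps}M^\eps$, and we let
$\eps\to0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Since $\al\ge2$, all the spectra $\si(R_p)$ lie in the disc
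$\{|z|\le1/2\}$. We claim that, for $p,q\in[1,\infty]$,
\begin{equation}\label{e:claim}
\si(R_q)\subseteq\R\quad\Longrightarrow\quad\si(R_p)\subseteq\si(R_q).
\end{equation}
Indeed, let $\mu\in\si(R_p)$ and consider the real polynomial
$P(t)=1-(t-\mu)(t-\ov\mu)$. We have $P(\mu)=1$, and
$P(t)=1-|t-\mu|^2\ge0$ for $t\in\si(R_q)\subseteq\R$. By
Lemma~\ref{l:radius},
\[
1\le\spr(P(R_p))=\spr(P(R_q))=1-\dist(\mu,\si(R_q))^2 ,
\]
so $\mu\in\si(R_q)$. This proves \eqref{e:claim}.

As $R_2$ is selfadjoint, \eqref{e:claim} gives
$\si(R_p)\subseteq\si(R_2)\subseteq\R$ for every $p$. We may thus apply
\eqref{e:claim} again with the two exponents exchanged, and obtain
$\si(R_p)=\si(R_2)$.

Finally, $L_p+\al$ maps $D(L_p)$ bijectively onto $\ell^p$, and
\[
L_p-\lm=\big(I-(\lm+\al)R_p\big)(L_p+\al),\qquad\lm\in\C.
\]
So $\lm\in\si(L_p)$ if and only if $\lm\ne-\al$ and
$(\lm+\al)^{-1}\in\si(R_p)$. Hence $\si(L_p)=\si(L_2)$.
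\end{proof}

\begin{Remark}
(a) As noted in \cite{BHK}, the theorem extends to potentials with $c/m$
bounded below, by adding a constant to all the operators $L_p$.

(b) The intrinsic property and the finite jump size were used only in
Lemma~\ref{l:weight}, and there only through a bound
\[
\sum_{y\in X}b(x,y)\big(\cosh d(x,y)-1\big)\le K m(x),\qquad x\in X,
\]
with a constant $K$. With $\al=K+2$, the same proof therefore works for
every pseudo metric that satisfies this bound and \eqref{e:growth}. This
includes graphs which are not locally finite, such as $X=\Z$ with
$m\equiv1$, $d(x,y)=|x-y|$ and $b(x,y)=e^{-2|x-y|}$ for $x\neq y$. By
Lemma~\ref{l:growth}(a), such graphs never satisfy the hypotheses of
Theorem~\ref{main}.
\end{Remark}

\end{document}
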